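\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Multi-bubble solutions in convex domains]{Multi-bubble solutions of the Brezis--Nirenberg problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive Dirichlet solutions of $-\Delta u=u^{2^*-1}+\e u^{q-1}$, $2<q<2^*$, in smooth bounded convex domains of $\R^N$. Convexity is known to exclude multi-peak blow-up as $\e\to0$. Allowing all $\e>0$, we prove that blow-up at more than one point occurs in some convex domain if and only if $N=3$ and $2<q<3$. In that range, for every $k$, there is a fixed uniformly convex domain carrying families of solutions with exactly $1,2,\dots,k$ bubbles as $\e\to\infty$. For $N=3$ and all $2<q<4$, where Brezis and Nirenberg predicted at most two solutions in a ball, we show that convex domains can have arbitrarily many solutions, with arbitrarily many peaks.
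\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=u^{2^*-1}+\e u^{q-1},\quad u>0,&\text{in }\Omega,\\
\quad\ \ u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is smooth and bounded, $N\ge3$, $2^*=\frac{2N}{N-2}$, $q\in(2,2^*)$ and $\e>0$.

We begin with existence. Brezis and Nirenberg \cite{BN} found a solution for every $\e>0$, except when $N=3$ and $q\le4$, where they needed $\e$ to be large. For a ball in $\R^3$ and $2<q<4$, their numerical evidence indicated no solution below a threshold value of $\e$, one at the threshold and two above it. Atkinson and Peletier \cite{AP} proved that two solutions exist for large $\e$. In a ball every solution is radially decreasing \cite{GNN}, so it has a single peak.

In a general domain, blow-up is governed by the Green function $G$ and the Robin function $\mathcal R$. For $q=2$, see \cite{BP,Han,Rey} for one bubble and \cite{MP,MS,CLP,KL} for several. Gao and Ma \cite{GM} described multi-peak blow-up as $\e\to0$ for $q>\max\{2,\frac4{N-2}\}$, and singled out $N=3$, $q\in(2,4]$ as the remaining case. Convex domains have a special place in this theory. Grossi and Takahashi \cite{GT} showed that in such a domain the balancing condition for two or more concentration points has no solution, so the multi-peak solutions of \cite{GM} do not exist there. This agrees with the expectation, going back to \cite{GNN,Da}, that convex domains behave like balls.

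We show that this expectation fails for \eqref{P}, and we determine exactly when multiple bubbling is possible. Let
\[
U_{x,\lambda}(y)=3^{1/4}\lambda^{1/2}(1+\lambda^2|y-x|^2)^{-1/2}
\]
be the Aubin--Talenti bubbles in $\R^3$, and let $S$ be the best Sobolev constant.

\begin{Thm}\label{T1}
Let $N=3$, $q\in(2,3)$ and $k\in\mathbb N$. There are a smooth, bounded, uniformly convex domain $\Omega$ and $\e_0>0$ such that \eqref{P} has $k$ distinct solutions $u_{\e,1},\dots,u_{\e,k}$ for every $\e>\e_0$. For each $j\le k$ and each sequence $\e_n\to\infty$, after passing to a subsequence, there are $j$ distinct points $a_1,\dots,a_j\in\Omega$ such that $u_n=u_{\e_n,j}$ has the following properties.
\begin{enumerate}
\item $u_n=\sum_{i=1}^jU_{x_{i,n},\lambda_{i,n}}+o(1)$ in $H^1(\Omega)$, with $x_{i,n}\to a_i$ and $\lambda_{i,n}\sim\e_n^{2/(q-2)}$. In particular $|\nabla u_n|^2\rightharpoonup S^{3/2}\sum_i\delta_{a_i}$.
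\item $\e_n^{1/(q-2)}u_n\to W$ in $C^1_{loc}(\overline\Omega\setminus\{a_1,\dots,a_j\})$, where, for some $m_i>0$,
\[
-\Delta W=W^{q-1}+\sum_{i=1}^jm_i\delta_{a_i},\qquad
W(x)=\frac{m_i}{4\pi|x-a_i|}+o(1)\quad\text{as }x\to a_i .
\]
\end{enumerate}
\end{Thm}

The second theorem shows that none of the restrictions on $N$, $q$ and $\e$ can be removed. We say that $u_n$ blows up at $a$ if $u_n(x_n)\to\infty$ for some $x_n\to a$.

\begin{Thm}\label{T2}
Let $N\ge3$, $q\in(2,2^*)$, and let $\Omega$ be smooth, bounded and convex. Let $u_n$ solve \eqref{P} with $\e=\e_n>0$. If $q\ge\frac N{N-2}$, or if $\e_n$ is bounded, then $u_n$ blows up at no more than one point.
\end{Thm}

\begin{Cor}
Problem \eqref{P} admits blow-up at several points in some smooth bounded convex domain if and only if $N=3$ and $2<q<3$.
\end{Cor}

The third theorem concerns the number of solutions. It covers the whole range of the prediction of Brezis and Nirenberg.

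\begin{Thm}\label{T3}
Let $N=3$, $q\in(2,4)$, $\e>0$ and $k\in\mathbb N$. There is a smooth, bounded, uniformly convex domain in which \eqref{P} has $k$ distinct solutions $u_1,\dots,u_k$, where $u_j$ has at least $j+1$ local maximum points.
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item The mechanism is the following. For $2<q<4$, an infinite cylinder carries two different kinds of decaying solutions, $A$ and $B$. When $q<3$, $B$ turns into a bubble as $\e\to\infty$. We prove that their boundary pressures are not proportional. Hence the cylinder can be tapered, within the class of convex domains, so that $A$ is pushed to the left and $B$ to the right. Neighbouring peaks attract each other, and a chain $A,B,\dots,B$ is held in equilibrium. In Theorem \ref{T1} the peak $A$ is visible only in $W$.
\item To our knowledge the closest result is that of Wang, Wei, Wu and Yang \cite{WWWY}. For $N\ge10$ and a specially built nonlinearity, they obtain extremal solutions of a Gelfand-type problem with several singular points in a convex domain. For $N\ge8$ they also obtain stable solutions with several maxima. Here the nonlinearity is prescribed, the dimension is three, and the method is different.
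\item Several ideas are borrowed. The balance between attraction and an external force appears in Kang and Wei \cite{KW}, and gluing by means of local degrees in Ackermann \cite{Ac}. The generic choice of a domain follows Saut and Temam \cite{ST}. Lemma \ref{L1} adapts the proof of the Harnack inequality of Li and Zhang \cite{LZ}.
\item Our results do not decide uniqueness in convex domains for $q=2$, for $N=3$ and $q\ge4$, or for $N\ge4$.
\end{enumerate}
\end{Rem}

Section \ref{S2} contains the local blow-up analysis and the proof of Theorem \ref{T2}. In Section \ref{S3} we find two sets of solutions of odd degree in a slab. In Section \ref{S4} we pass to a cylinder and select $A$ and $B$. The chains are built in Section \ref{S5}, where Theorems \ref{T1} and \ref{T3} are proved. Known facts are collected in the Appendix.

\smallskip
\noindent\textbf{Notations.}
\begin{enumerate}
\item We put $r=q-1$, $p=2^*-1$, $f_\nu(t)=t_+^r+\nu t_+^p$ and $F_\nu(t)=\int_0^tf_\nu$. The substitution $w=\e^{1/(q-2)}u$ turns \eqref{P} into
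\begin{equation}\label{W}
-\Delta w=f_\nu(w),\qquad \nu=\e^{-(p-1)/(q-2)},\qquad u^{p-1}=\nu w^{p-1}.
\end{equation}
\item $G_D$ is the Green function of $D$, extended by zero, and $\G_D$ is its integral operator. The outer normal is $\n$.
\item $a_n\sim b_n$ means that $a_n/b_n$ stays between positive constants. We pass to subsequences without relabelling.
\end{enumerate}

\section{Local blow-up analysis}\label{S2}

\begin{Lem}\label{L1}
Let $\nu_n\ge0$, and let $w_n\ge b_n>0$ solve $-\Delta w_n=f_{\nu_n}(w_n)$ in $B_{2R}(a)\subset\R^N$. Put $V_n=f_{\nu_n}(w_n)/w_n$, and assume that $V_n(x_n)\to\infty$ with $x_n\to a$. Along a subsequence there are $y_n\to a$ such that $M_n=w_n(y_n)\ge w_n(x_n)$ and $\ell_n=V_n(y_n)^{-1/2}\to0$ satisfy
\begin{equation}\label{H1}
\nu_nM_n^{p-1}\ell_n^2\to1,\qquad b_n\le CM_n\ell_n^{N-2}.
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{H2}
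\liminf_{n\to\infty}\frac1{b_n}\int_{B_\delta(a)}\nu_nw_n^p\ge\frac{N-2}4|\mathbb S^{N-1}|R^{N-2}.
\end{equation}
For $N=3$, \eqref{H1} gives $\nu_n>0$ and $\nu_n^{1/2}b_nw_n(x_n)\le C$.
\end{Lem}

\begin{proof}
The doubling lemma \cite{PQS} provides $y_n\to a$ and $k_n\to\infty$ with $V_n(y_n)\ge V_n(x_n)$ and $V_n\le4V_n(y_n)$ in $B_{k_n\ell_n}(y_n)$. The functions $v_n=M_n^{-1}w_n(y_n+\ell_n\cdot)$ are at most $4^{1/(r-1)}$ in $B_{k_n}$ and solve
\[
-\Delta v_n=(1-\theta_n)v_n^r+\theta_nv_n^p,\qquad \theta_n=\nu_nM_n^{p-1}\ell_n^2\in[0,1].
\]
Thus $v_n\to v$ in $C^2_{loc}(\R^N)$, with $v(0)=1$. By Theorem \ref{ALZ}, $\theta_n\to1$ and $v$ is a bubble. Hence $|y|^{N-2}v(y)\to\kappa>0$ at infinity, and $\int v^p=(N-2)|\mathbb S^{N-1}|\kappa$.

Suppose that $b_n/M_n>4\kappa(\ell_n/R)^{N-2}$ for infinitely many $n$. Put
\[
v_n^\lambda(y)=(\lambda/|y|)^{N-2}v_n(\lambda^2y/|y|^2).
\]
For large $n$ and all $\lambda^{N-2}\le2\kappa$ we then have $v_n^\lambda<v_n$ on $|y|=R/\ell_n$. The nonlinearity divided by $t^p$ is nonincreasing. So the method of moving spheres, as in \cite{LZ}, gives $v_n^\lambda\le v_n$ in $\lambda\le|y|\le R/\ell_n$ for all these $\lambda$. Take $\lambda^{N-2}=2\kappa$, let $n\to\infty$, and then let $|y|\to\infty$. We obtain $2\kappa\le\kappa$, which is false.

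Therefore $b_n\le4\kappa R^{2-N}M_n\ell_n^{N-2}$ for large $n$. Finally, Fatou's lemma gives
\[
\int_{B_\delta(a)}\nu_nw_n^p\ge(1-o(1))M_n\ell_n^{N-2}\int v^p,
\]
and \eqref{H2} follows.
\end{proof}

\begin{Lem}\label{L2}
Let $N=3$, $q<3$ and $\nu_n\to0$. Let $w_n\ge b>0$ solve \eqref{W} in $B_{1/2}$ and be uniformly bounded outside $B_{1/16}$. Then $\int_{B_{1/4}}f_{\nu_n}(w_n)\le C$, and a subsequence converges in $L^s(B_{1/4})$, for all $s<3$, to a function $W$. Either this subsequence is bounded, or it blows up at exactly one point $a$ and converges in $C^2_{loc}$ elsewhere. In the second case $\nu_nw_n^5\rightharpoonup m\delta_a$ with $m\ge\pi b/8$, and
\begin{equation}\label{zero}
W(x)=\frac m{4\pi|x-a|}+o(1)\quad\text{as }x\to a.
\end{equation}
\end{Lem}

\begin{proof}
Testing with a cut-off function bounds $\int_{B_{1/4}}f_{\nu_n}(w_n)$. This gives compactness in $L^s$ for $s<3$. By \eqref{H2} with $R=1/8$, the blow-up set is finite, and
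\[
-\Delta W=W^r+\sum_am_a\delta_a,\qquad m_a\ge\pi b/8 .
\]
Near a blow-up point write $W=\frac{m_a}{4\pi|x-a|}+\phi$. Since $r<2$, the function $\phi$ is continuous and $|\nabla\phi|=o(|x-a|^{-1})$.

Because $q<3$, identity \eqref{Poh} on $B_\delta(a)$ passes to the limit $n\to\infty$. As $\delta\to0$, its left side tends to $-\frac12m_a\phi(a)$ and its right side to $0$. This proves \eqref{zero}.

Suppose there are several blow-up points. Let $a$ have the least mass, and let $a'$ be another one. On $\overline B_{1/16}\times\overline B_{1/16}$ the regular part of $4\pi G_{B_{1/2}}$ is less than $3$, while $|a-a'|^{-1}\ge8$. Since $W\ge m_aG_{B_{1/2}}(\cdot,a)+m_{a'}G_{B_{1/2}}(\cdot,a')$, we get $4\pi\phi(a)\ge5m_{a'}-3m_a>0$. This contradicts \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $u_n$ blows up at two points, and use the variables \eqref{W}. Let $\varphi_1>0$ be the first Dirichlet eigenfunction, and put $b_n=\int w_n\varphi_1$. Testing with $\varphi_1$ and using Jensen's inequality, we get
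\[
b_n^{r-1}+\nu_nb_n^{p-1}\le C,\qquad w_n\ge cb_n\operatorname{dist}(\cdot,\partial\Omega).
\]
By Lemma \ref{AMP}(1), $w_n\le Cb_n$ in a fixed neighbourhood of $\partial\Omega$. Hence $|\nabla w_n|\le Cb_n$ on $\partial\Omega$, and $\int_\Omega f_{\nu_n}(w_n)\le Cb_n$.

By \eqref{H2}, we may assume that $V_n$ blows up at finitely many interior points $a_1,\dots,a_l$, with $l\ge2$, and is locally bounded elsewhere. By Harnack's inequality, $w_n/b_n$ converges in $C^1_{loc}$ away from these points. Its limit $\mathcal W$ satisfies $\mathcal W\ge cG(\cdot,a_i)$ for each $i$.

From \eqref{H1} we have $\nu_nb_n^{p-1}\le C\ell_n^2\to0$. We claim that $b_n\to0$. If $\e_n$ is bounded, this holds because $\nu_n\ge c$. If $q\ge\frac N{N-2}$, then $\mathcal W\notin L^q$. On the other hand, \eqref{Poh} on $\Omega$ gives $b_n^{q-2}\int(w_n/b_n)^q\le C$. The claim now follows from Fatou's lemma.

Consequently $V_n\to0$ away from the points $a_i$, and $\mathcal W=\sum_i\beta_iG(\cdot,a_i)$ with all $\beta_i>0$. Integrate \eqref{trans} over small balls around $a_i$, divide by $b_n^2$ and pass to the limit. It follows that the regular part of $\mathcal W$ has zero gradient at each $a_i$. This contradicts Theorem \ref{AGT}.
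\end{proof}

\section{Two families of solutions in a slab}\label{S3}

From now on $N=3$ and $2<q<4$. We write $x=(x',x_3)=(x_1,y)$, $\rho=|x'|$ and $\Sigma=\{|x_3|<\pi/2\}$.

A domain is \emph{admissible} if it is smooth and convex, is symmetric in $x_2$ and in $x_3$, contains $\overline B_1$, and lies in $\{|x_3|<2\}$. A \emph{cylinder} is an admissible domain $\R\times\omega$; the slab $\Sigma$ is one. Let $X$ be the space of continuous functions on $\R^3$ that are even in $x_2$ and in $x_3$ and satisfy $\|w\|<\infty$, where
\[
\|w\|=\sup_{\R^3}e^{|x|/4}|w|,\qquad \|w\|_*=\sup_{|x|\ge1/16}e^{|x|/4}|w|.
\]
By Lemma \ref{AG}, the map $w\mapsto\G_Df_\nu(w)$ is compact on $X$. A function is called \emph{even} if it is even in all three variables.

For a cylinder $D$, let $\cS_\nu(D)$ be the set of even solutions $W\in X\setminus\{0\}$ of $W=\G_Df_\nu(W)$. For these we put $m(W)=0$. When $\nu=0$ and $q<3$, we add to $\cS_0(D)$ the \emph{singular solutions}. These are the even functions $W\in L^q$ with $\|W\|_*<\infty$ which satisfy
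\[
W=\G_DW^r+mG_D(\cdot,0),\qquad m=m(W)>0,
\]
together with \eqref{zero} at $a=0$. The last condition reads
\begin{equation}\label{mass}
m\,\mathcal R_D(0)=(\G_DW^r)(0).
\end{equation}
By unique continuation, $\|\cdot\|_*$ separates the elements of $\cS_\nu(D)$.

\subsection{A priori estimates}
Fix a smooth nonincreasing function $\chi=\chi(\rho)\ge0$ with $\chi(0)=1$ and $\chi=0$ for $\rho\ge1$.

\begin{Prop}\label{P1}
Let $w\in\cS_\nu(\Sigma)$ and $t=0$, or let $\nu=0$, $t>0$, and let $w\in X$ be an even solution of $w=\G_\Sigma[f_0(w)+t\chi]$. The following hold, with uniform constants.
\begin{enumerate}
\item $\nu+t\le C$, and $w\le Ce^{-|x|/2}$ for $|x|\ge R_0$.
\item For every $\nu_0>0$, the nonsingular solutions with $\nu=0$ or $\nu\ge\nu_0$ are bounded in $X$.
\item If $q<3$, then $\cS_0(\Sigma)$ is compact for $\|\cdot\|_*$, and $m(W)\ge c$ for its singular elements. If $w_n\in\cS_{\nu_n}(\Sigma)$ and $\nu_n\downarrow0$, a subsequence converges in $\|\cdot\|_*$ to some $W\in\cS_0(\Sigma)$. It converges in $X$ when $m(W)=0$.
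\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{AMP}(2), $w=w(\rho,x_3)$ is decreasing in $\rho$ and in $|x_3|$. For $i\in\mathbb Z^2$, let $\mu_i$ be the mass of $-\Delta w$ in the cell $Q_i=(i+[-\frac12,\frac12]^2)\times(-\frac\pi2,\frac\pi2)$. By monotonicity, a fixed fraction of this mass lies in $|x_3|<1$, and $\mu_0=\max_i\mu_i$. In particular $w\ge c\mu_0$ in $B_1$, and $|\nabla w|\ge c\mu_i$ on the top of $Q_i$.

\emph{Step 1: upper bound for the masses.} The function
\[
\varphi=\exp\Big(-\tfrac14\sqrt{1+|x'-i|^2}\Big)\cos x_3
\]
satisfies $-\Delta\varphi\le\frac32\varphi$. Testing with $\varphi$ and using Jensen's inequality, we get
\begin{equation}\label{up}
t\le C,\qquad \mu_i\le C\min\{1,\nu^{-1/4}\}.
\end{equation}

\emph{Step 2: lower bound when $t=0$.} Apply \eqref{Poh} in $\Sigma$. A pole makes no contribution, by \eqref{zero}. Hence $\sum\mu_i^2\le C\int w^q$. On the other hand, for $2<s<3$, Lemma \ref{AG} and Young's inequality give
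\[
\int w^s\le C\sum_i\mu_i^s\le C\mu_0^{s-2}\sum_i\mu_i^2.
\]
If $q<3$, take $s=q$ to obtain $\mu_0\ge c$.

If $q\ge3$, take $s\in(1+\frac q2,3)$. Then $1\le Cw(0)^{q-s}\mu_0^{s-2}$, with $0<q-s<s-2$. So $\mu_0\to0$ would force $\mu_0w(0)\to\infty$. Lemma \ref{L1} excludes this when $\nu=0$ or $\nu\ge\nu_0$. In these cases we again have $\mu_0\ge c$. Together with \eqref{up}, this bounds $\nu$.

\emph{Step 3: decay.} The function $\psi=-\partial_\rho w>0$ satisfies $-\Delta\psi+\rho^{-2}\psi\ge f_\nu'(w)\psi$. Therefore
\begin{equation}\label{stab}
\int f_\nu'(w)\phi^2\le\int\big(|\nabla\phi|^2+\rho^{-2}\phi^2\big)
\end{equation}
for all $\phi\in H^1_0(\Sigma)$ with $\phi/\rho\in L^2$. Let $R$ be large, and let $\zeta_0$ be a standard cut-off for $\{R<\rho<2R\}$. Take $\phi=w\zeta$ with $\zeta=\zeta_0^{q/(q-2)}$. Since $wf_\nu'(w)\ge rf_\nu(w)$, the equation and H\"older's inequality give
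\[
(r-1)\int f_\nu(w)w\zeta^2\le\int w^2\big(|\nabla\zeta|^2+\rho^{-2}\zeta^2\big)\le CR^{-4/q}\Big(\int w^q\zeta^2\Big)^{2/q}.
\]
Thus these integrals, and also $\int|\nabla(w\zeta)|^2$, are $O(R^{-4/(q-2)})$. As a function of the two variables $(\rho,x_3)$, $w$ is therefore small in every $L^s$, $s<\infty$, for large $\rho$. By elliptic estimates, $w\to0$ uniformly as $\rho\to\infty$. Comparison with $e^{-\rho/2}\cos(3x_3/4)$ completes the proof of (1).

\emph{Step 4: conclusion.} For $\nu\ge\nu_0$, statement (2) follows from Step 2 and Lemma \ref{L1}. For $\nu=0$, estimate \eqref{up} and a bootstrap bound $w-m(w)G_\Sigma(\cdot,0)$. Here we use that $r<3$, and that $r<2$ when there is a pole. With Step 2 and \eqref{mass}, this also gives the first assertion of (3).

Finally, let $\nu_n\downarrow0$. By \eqref{H2}, \eqref{up} and Step 2, the blow-up set is locally finite. By monotonicity it is then contained in $\{0\}$, and Lemma \ref{L2} applies.
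\end{proof}

Fix a number $L$ larger than the bound in (2) for $\nu=0$. We define a value $\nu_*$ and two sets $\cA$, $\cB$ as follows.
\begin{itemize}
\item \textbf{Case I: $2<q<3$.} Put $\nu_*=0$. Let $\cA$ and $\cB$ consist of the nonsingular and the singular elements of $\cS_0(\Sigma)$, respectively.
\item \textbf{Case II: $3\le q<4$.} By compactness, fix $\nu_*\in(0,1)$ so small that no solution with $\nu\le\nu_*$ has norm $L$. Let $\cA$ and $\cB$ consist of the elements of $\cS_{\nu_*}(\Sigma)$ with $\|W\|<L$ and $\|W\|>L$, respectively.
\end{itemize}
We write $f_*=f_{\nu_*}$ and $\cS(D)=\cS_{\nu_*}(D)$. The sets $\cA$ and $\cB$ are disjoint and compact for $\|\cdot\|_*$. The phrase ``$\nu$ close to $\nu_*$'' always includes the condition $\nu>0$.

\subsection{The pinned problem and its degree}
To remove translations, fix $Z=x_1\zeta(|x|)$, where $0\le\zeta\in C_c^\infty(\frac12,1)$ and $\zeta\not\equiv0$. Then $\int W\partial_1Z>0$ for all $W\in\cS(\Sigma)$. For a set $K$ of functions, let
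\[
\cU(K,\eta)=\{(w,c)\in X\times\R:\ \operatorname{dist}_*(w,K)<\eta,\ |c|<\eta\},
\]
where $\operatorname{dist}_*$ refers to $\|\cdot\|_*$. Choose $b_0,\eta_0>0$ so small that $\cU(\cA,\eta_0)$ and $\cU(\cB,\eta_0)$ have disjoint closures, and that on the union $\cV$ of these closures
\begin{equation}\label{V}
w\ge b_0\ \text{ and }\ w^r+cZ\ge0\ \text{ for }\tfrac12\le|x|\le1,\qquad\int w\,\partial_1Z\ge b_0.
\end{equation}
Let $\cS'(D)$ be the set of $W\in\cS(D)$ with $\operatorname{dist}_*(W,\cA\cup\cB)\le\eta_0$.

For a cylinder $D$, a number $\nu\in(0,1]$ and a function $e\in X$ that is harmonic in $B_1$, consider
\begin{equation}\label{pin}
w=\G_D\mu+e,\qquad\mu=f_\nu(w)+cZ,\qquad\int Zw=0,\qquad(w,c)\in\cV.
\end{equation}
A solution satisfies $-\Delta w=\mu$ in $B_1$. This equation and the definition of $\cV$ give, independently of $e$,
\begin{equation}\label{mu}
\mu\ge0,\qquad w\ge b_0\text{ in }B_1,\qquad\int_{B_1}\mu\le C,\qquad\mu\le Ce^{-r|x|/4}\text{ for }|x|\ge\tfrac1{16}.
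\end{equation}
By Lemma \ref{L1}, the solutions are bounded in $X\times\R$ as long as $\nu$ stays away from $0$.

\begin{Lem}\label{L3}
\begin{enumerate}
\item Let $(w_n,c_n)$ solve \eqref{pin} with $\nu_n\to\nu_*$ and $\|e_n\|\to0$. Along a subsequence, $c_n\to0$ and $w_n\to W\in\cS'(D)$, both in $\|\cdot\|_*$ and in $L^q$. In Case I, $\int_{B_{1/4}}\nu_nw_n^5\to m(W)$.
\item Let cylinders $D_n$ converge locally to $D$, and let $W_n\in\cS'(D_n)$. A subsequence converges in the same sense to some $W\in\cS'(D)$, and $m(W_n)\to m(W)$. Moreover, either $m(W_n)=0$ or $m(W_n)\ge c$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By \eqref{mu} and Lemmas \ref{L2} and \ref{AG}, we obtain a limit
\[
W=\G_D[f_*(W)+cZ]+mG_D(\cdot,a).
\]
Either $m=0$, or we are in Case I and \eqref{zero} holds. The flux in \eqref{trans} through $\partial B_{1/4}$ vanishes for $w_n$, hence also for $W$. Integrating \eqref{trans} with $i=1$ over $D\setminus B_{1/4}$, we find $c\int Z\partial_1W=0$. So $c=0$, by \eqref{V}.

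By Lemma \ref{AMP}(2), $W$ is symmetric and strictly decreasing about a plane $x_1=b$, which contains the pole if there is one. The condition $\int ZW=0$ forces $b=0$. Thus $W\in\cS'(D)$, and the stated convergence follows.

(2) The bounds \eqref{mu} hold for the measures $-\Delta W_n$. In Case II, use Lemma \ref{L1}. In Case I, $W_n$ is bounded in $L^s$ for $s<3$, so $\G_{D_n}W_n^r$ is precompact in $X$. Then \eqref{mass} passes to the limit, and it also gives the lower bound for $m(W_n)$.
\end{proof}

Let $\cU=\cU(K,\eta)\subset\cV$, and assume that no element of $\cS(D)$ is at distance exactly $\eta$ from $K$. By Lemma \ref{L3}, problem \eqref{pin} has no solution on $\partial\cU$ when $\nu$ is close to $\nu_*$ and $\|e\|$ is small. For fixed $\nu$ its solutions are bounded. Hence the Leray--Schauder degree
\[
d(D,\cU)=\deg\Big((w,c)\mapsto\Big(w-\G_D[f_\nu(w)+cZ],\ \int Zw\Big),\ \cU,\ 0\Big)
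\]
is well defined, and it is independent of $\nu$ close to $\nu_*$.

\begin{Prop}\label{P2}
The degrees $d(\Sigma,\cU(\cA,\eta_0))$ and $d(\Sigma,\cU(\cB,\eta_0))$ are odd.
\end{Prop}

\begin{proof}
The map commutes with the involution $(w,c)\mapsto(w(-x_1,y),-c)$. By Lemma \ref{Adeg}, it suffices to consider $w-\G_\Sigma f_\nu(w)$ on even functions. Here $0$ is an isolated zero of index $1$, uniformly for bounded $\nu$.

We use Proposition \ref{P1}. For $\nu=0$, the homotopy in $t$ shows that the degree on $\{\|w\|<L\}$ is $0$. The same holds for small $\nu$, including $\nu_*$. So the nonzero solutions with $\|w\|<L$ have total degree $-1$. For $\nu>0$, the homotopy to large $\nu$ shows that all nonzero solutions together have degree $0$. Those with $\|w\|>L$ therefore have degree $1$.

These two groups lie in $\cU(\cA,\eta_0)$ and $\cU(\cB,\eta_0)$, respectively. In Case II this is the definition. In Case I it follows, for small $\nu$, from Proposition \ref{P1}(3).
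\end{proof}

\section{Separation of the boundary pressures}\label{S4}

\begin{Lem}\label{L4}
Let $W_1,W_2\in\cS(\Sigma)$ satisfy $\partial_\n W_1=\kappa\,\partial_\n W_2$ on $\partial\Sigma$ for some $\kappa>0$. Then $W_1=W_2$.
\end{Lem}

\begin{proof}
Let $K=K_0(\rho)\sim\rho^{-1/2}e^{-\rho}$ be the modified Bessel function, and put $\Delta'=\partial_\rho^2+\rho^{-1}\partial_\rho$. We first show that every $W\in\cS(\Sigma)$ satisfies
\begin{equation}\label{tail}
W=\alpha K\cos x_3+O(K^r)\quad\text{in }C^1\text{ as }\rho\to\infty,\qquad\alpha>0.
\end{equation}
Comparison with $e^{-\gamma\rho}\cos(\gamma'x_3)$, where $\gamma<\gamma'<1$, gives $W=O(e^{-\gamma\rho})$ for every $\gamma<1$. Write $W=a(\rho)\cos x_3+W^\perp$, with $W^\perp$ orthogonal to $\cos x_3$, and let $b(\rho)=\|W^\perp(\rho,\cdot)\|_{L^2}$. Since $W$ is even, $W^\perp$ contains only the modes $\cos jx_3$ with $j\ge3$. Hence
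\[
|\Delta'a-a|\le C\sup_{x_3}W^r,\qquad\Delta'b-9b\ge-C\sup_{x_3}W^r.
\]
Take $\gamma$ with $r\gamma>1$, and recall that $r<3$. Variation of constants and comparison give $|a-\alpha K|+b=O(e^{-r\gamma\rho})$. By local estimates, $W=O(K)$. Repeating the argument with this bound gives \eqref{tail}. The constant $\alpha$ is positive, because $W\ge cK\cos x_3$ for $\rho\ge1$ by the maximum principle.

The hypothesis now gives $\alpha_1=\kappa\alpha_2$. So $Y=W_1-\kappa W_2$ is $O(K^r)$, and it has zero Cauchy data on $\partial\Sigma$. Put
\[
z(\rho)=\int_{-\pi/2}^{\pi/2}Y\cos(rx_3)\,dx_3 .
\]
Integrate by parts in $x_3$, and use Cauchy's formula $\int_{-\pi/2}^{\pi/2}\cos^rt\,\cos(rt)\,dt=2^{-r}\pi$. We obtain
\[
\Delta'z-r^2z=-(\beta+o(1))K^r,\qquad\beta=2^{-r}\pi(\kappa^r-\kappa)\alpha_2^r.
\]
Along a sequence $\rho_n\to\infty$, the functions $z(\rho_n+t)/K(\rho_n)^r$ converge to a solution of
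\[
v''-r^2v=-\beta e^{-rt},\qquad |v|\le Ce^{-rt}\quad\text{on }\R .
\]
Every solution of this equation contains the term $\frac\beta{2r}te^{-rt}$. Hence $\beta=0$, that is, $\kappa=1$. Then $Y$ solves a linear equation with locally bounded coefficient in $\overline\Sigma\setminus\{0\}$. It vanishes by unique continuation.
\end{proof}

For $W\in\cS(\R\times\omega)$, define the \emph{pressure}
\[
\sigma_W(y)=\int_\R|\nabla W(x_1,y)|^2\,dx_1,\qquad y\in\partial\omega.
\]
We shall use the following fact twice. If a radial function $g\in L^1(\R^2)$ satisfies $\int g\,dx_1\equiv0$, then $g=0$. Indeed, its Fourier transform is radial and vanishes on a line.

\begin{Prop}\label{P3}
There are a cylinder $D=\R\times\omega$, with $\omega$ bounded and uniformly convex, and isolated elements $A,B$ of $\cS(D)$ such that:
\begin{enumerate}
\item for small $\eta$, the sets $\cU(\{A\},\eta)$ and $\cU(\{B\},\eta)$ lie in $\cV$ and have odd degree $d(D,\cdot)$;
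\item $\sigma_A$ and $\sigma_B$ are linearly independent;
\item in Case I, $m(A)=0<m(B)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $h_1,h_2,\dots\in C_c^\infty(\R)$ be dense among the even continuous functions that vanish at infinity. Let $\zeta$ be smooth and odd, with $\zeta=0$ on $[-1,1]$ and $\zeta=1$ on $[\frac54,\infty)$. For $\tau\in\R^n$, let $D_{n,\tau}$ be the image of $\{n^{-2}x_2^2+4\pi^{-2}x_3^2<1\}$ under the map
\begin{equation}\label{diffeo}
x\mapsto\Big(x_1,\ x_2,\ x_3+\zeta(x_3)\sum_{i\le n}\tau_ih_i(x_2)\Big).
\end{equation}
We restrict $\tau$ to a small ball, depending on $n$. The cross-sections are then uniformly convex, and $D_{n,\tau}\to\Sigma$ in $C^\infty_{loc}$, uniformly in $\tau$.

\emph{Step 1: a variational formulation.} Let $\Gamma$ be radial, supported in $B_{1/2}$, smooth away from $0$, and equal to $\frac1{4\pi|x|}$ near $0$. Let $\Delta\Gamma$ denote the smooth part of its Laplacian. For $W=m\Gamma+v$, with $v\in H^1_0(D_{n,\tau})$ even, set
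\[
J=\frac12\int|\nabla v|^2-m\int v\Delta\Gamma-\frac{m^2}2\int\Gamma\Delta\Gamma-\int F_{\nu_*}(W).
\]
Nonsingular solutions are critical points in $v$, with $m=0$ fixed. In Case I we have $\Gamma\in L^q$, and $\partial_mJ=-v(0)$ whenever $\partial_vJ=0$. So singular solutions are critical points in $(m,v)$.

In either setting, after pulling back by \eqref{diffeo}, $J$ is a $C^2$ function of $(W,\tau)$. Its Hessian in $W$ is self-adjoint and Fredholm. An element $\psi$ of its kernel satisfies
\begin{equation}\label{ker}
\psi=\G_{D_{n,\tau}}[f_*'(W)\psi]+m'G_{D_{n,\tau}}(\cdot,0).
\end{equation}
Here $m'=0$ in the nonsingular setting, and $m'\mathcal R_{D_{n,\tau}}(0)=\G_{D_{n,\tau}}[f_*'(W)\psi](0)$ in the singular one. Let $\beta_i$ be the normal velocity of the boundary with respect to $\tau_i$. Hadamard's formula gives
\begin{equation}\label{had}
\partial_{\tau_i}\partial_WJ[\psi]=-\int_{\partial D_{n,\tau}}\beta_i\,\partial_\n W\,\partial_\n\psi.
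\end{equation}

\emph{Step 2: transversality.} We claim that, for large $n$, the derivative of $\partial_WJ$ with respect to $(W,\tau)$ is onto at every $W\in\cS'(D_{n,\tau})$. If not, there are solutions $W_n$ and kernel elements $\psi_n$, with $\|\psi_n\|_{L^q}=1$, for which \eqref{had} vanishes for all $i\le n$.

By Lemma \ref{L3}, $W_n\to W\in\cS(\Sigma)$. The sources $f_*'(W_n)\psi_n$ are bounded, with an exponential weight, in $L^s$ for some $s>3/2$. One may take $s=q/r$ in Case I and $s=q$ in Case II. By \eqref{ker}, the functions $\psi_n$ decay exponentially, uniformly in $n$. They converge in $L^q$, and in $C^1_{loc}$ near the boundary, to an even function $\psi\ne0$ which solves \eqref{ker} in $\Sigma$. Passing to the limit in \eqref{had} gives
\[
\int_\R(\partial_3W\,\partial_3\psi)(x_1,x_2,\tfrac\pi2)\,dx_1=0\qquad\text{for all }x_2 .
\]
Since $\psi$ is even, its angular Fourier modes have even order $l$. For $l\ge2$ the coefficient $\phi(\rho,x_3)$ satisfies
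\[
\int\big(|\nabla\phi|^2+l^2\rho^{-2}\phi^2\big)=\int f_*'(W)\phi^2,
\]
so it vanishes by \eqref{stab}. Thus $\partial_3W\partial_3\psi$ is radial on the top face, and it must be zero there. Hopf's lemma and unique continuation give $\psi=0$, a contradiction.

Fix a large $n$. The critical points at which this derivative is onto form a $C^1$ manifold of dimension $n$. By Sard's theorem, we can choose $\tau$ to be a regular value of its projection to $\R^n$, in both settings. Put $D=D_{n,\tau}$. Every element of $\cS'(D)$ is then a nondegenerate critical point. By the equation, the convergence in Lemma \ref{L3}(2) implies convergence of $(m,v)$ in $\R\times H^1_0$. Hence $\cS'(D)$ is finite.

\emph{Step 3: choice of $A$ and $B$.} For large $n$, Lemma \ref{L3}(2) places $\cS'(D)$ within distance $\eta_0/2$ of $\cA\cup\cB$. The homotopy $(1-t)\G_\Sigma+t\G_D$ leads to problem \eqref{pin} for $\Sigma$, with $e=t(\G_D-\G_\Sigma)\mu$. This function is harmonic in $B_1$. By \eqref{mu} and Lemma \ref{AG}, $\|e\|$ is uniformly small for large $n$.

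By Proposition \ref{P2}, both $d(D,\cU(\cA,\eta_0))$ and $d(D,\cU(\cB,\eta_0))$ are therefore odd. By additivity, there are $A$ near $\cA$ and $B$ near $\cB$ that satisfy (1). Property (3) holds for large $n$, by Lemma \ref{L3}(2).

Suppose that (2) fails for arbitrarily large $n$. In the limit we obtain $W_1\in\cA$ and $W_2\in\cB$ with $\sigma_{W_1}=\kappa^2\sigma_{W_2}$ for some $\kappa>0$. By radial symmetry, $|\nabla W_1|^2=\kappa^2|\nabla W_2|^2$ on $\partial\Sigma$. This contradicts Lemma \ref{L4}.
\end{proof}

\section{Chains of peaks in a convex domain}\label{S5}

\subsection{The domain and the auxiliary system}
Let $D=\R\times\omega$, $A$ and $B$ be as in Proposition \ref{P3}. Write $\omega=\{P<0\}$, where $P$ is smooth, even in each variable, and $\nabla^2P\ge I$ on $\R^2$. For $H\in C_c^\infty(\R^2)$, even in each variable, put
\[
\Phi(W)=\frac12\int_{\partial\omega}\frac{H\sigma_W}{|\nabla P|},\qquad
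\Psi(W)=\frac12\int_{\partial\omega}\frac{\sigma_W}{|\nabla P|}>0.
\]
By Proposition \ref{P3}(2), we can fix $H$ with $\Phi(A)<0<\Phi(B)$. For large $\Lambda$, define
\[
\Omega=\{P_\Lambda<0\},\qquad P_\Lambda(x_1,y)=P(y)-\Lambda^{-2}x_1H(y)+\tfrac12\Lambda^{-3}x_1^2.
\]
This set lies in a slab $\{|x_1|<C\Lambda^{3/2}\}$. In that slab,
\[
\nabla_y^2P_\Lambda\ge\tfrac12I,\qquad\partial_1^2P_\Lambda=\Lambda^{-3},\qquad\partial_1\nabla_yP_\Lambda=O(\Lambda^{-2}).
\]
So $\Omega$ is smooth, bounded and uniformly convex. Also $P_\Lambda\ge P-C/\Lambda$. Hence the translates $\Omega-\xi e_1$ with $|\xi|\le C\Lambda$ are admissible, and they converge to $D$ in $C^\infty_{loc}$.

Fix $j\in\{1,\dots,k\}$. Let $W_0=A$ and $W_1=\dots=W_j=B$, and set
\[
\Theta_i(s)=\sum_{l=0}^i\big(\Phi(W_l)-s\Psi(W_l)\big),\qquad0\le i\le j.
\]
The zero $s_j$ of $\Theta_j$ lies strictly between $\Phi(A)/\Psi(A)$ and $\Phi(B)/\Psi(B)$. Hence, for $i<j$,
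\[
\Theta_i(s_j)=-(j-i)\big(\Phi(B)-s_j\Psi(B)\big)<0 .
\]
We may therefore choose $s^-<s_j<s^+$ with
\begin{equation}\label{signs}
\Theta_j(s^-)>0>\Theta_j(s^+),\qquad\Theta_i<0\ \text{ on }[s^-,s^+]\ \text{ for }i<j.
\end{equation}

Let $d_*$ be large, and let $\Lambda>d_*^2$. For parameters
\[
(s,d_1,\dots,d_j)\in\mathcal P=[s^-,s^+]\times[d_*,\sqrt\Lambda]^j,
\]
put $\xi_0=s\Lambda e_1$ and $\xi_i=\xi_{i-1}+d_ie_1$. Let $\Pi_i$ be the plane bisecting $[\xi_{i-1},\xi_i]$. These planes cut $\R^3$ into cells $C_0,\dots,C_j$, with $\xi_i\in C_i$. Let $\chi_i=(1-\operatorname{dist}(\cdot,C_i))_+$.

Fix a small $\eta$, and let $\mathcal O=\prod_i\cU(\{W_i\},\eta)$. For $(w_i,c_i)_i\in\overline{\mathcal O}$, define
\[
\mu_i=f_\nu(w_i)+c_iZ,\qquad w=\G_\Omega\Big[\sum_i\mathbf 1_{C_i}\,\mu_i(\cdot-\xi_i)\Big].
\]
For $t\in[0,1]$, consider the system
\begin{equation}\label{sys}
w_i=(1-t)(\chi_iw)(\cdot+\xi_i)+t\,\G_D\mu_i,\qquad\int Zw_i=0,\qquad0\le i\le j.
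\end{equation}
It is a compact perturbation of the identity, and it depends continuously on the parameters. For $t=0$, a solution satisfies $w=w_i(\cdot-\xi_i)$ in $C_i$. Therefore
\begin{equation}\label{lag}
-\Delta w=f_\nu(w)+\sum_ic_iZ(\cdot-\xi_i),\quad w>0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega.
\end{equation}
Below, $o(1)$ denotes a quantity that tends to $0$ as $d_*\to\infty$, $\Lambda\to\infty$ and $\nu\to\nu_*$. The convergence is uniform in all other parameters, and no relation between the rates is imposed.

\begin{Lem}\label{L5}
Every solution of \eqref{sys} in $\overline{\mathcal O}$ satisfies
\[
|c_i|+\|w_i-W_i\|_*+\|w_i-W_i\|_{L^q}=o(1).
\]
In Case I, also $\int_{B_{1/4}}\nu w_i^5=m(W_i)+o(1)$. For $d_*$ and $\Lambda$ large and $\nu$ close to $\nu_*$, the degree of \eqref{sys} in $\mathcal O$ is odd.
\end{Lem}

\begin{proof}
Each pair $(w_i,c_i)$ solves \eqref{pin} with
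\[
e=(1-t)\big[(\chi_iw)(\cdot+\xi_i)-\G_D\mu_i\big],
\]
which is harmonic in $B_1$. So \eqref{mu} holds for every $\mu_i$.

Put $\gamma=\frac14\min\{r,\frac32\}>\frac14$. By Lemma \ref{AG}, the $l$-th source contributes at most $Ce^{-\gamma|x-\xi_l|}$ to $w$ outside $B_1(\xi_l)$. For $l\ne i$ and $x\in\operatorname{supp}\chi_i$, we have
\[
|x-\xi_l|\ge\max\{|x-\xi_i|,\ d_*/2\}-2 .
\]
Thus the other sources contribute $O(e^{-(\gamma-1/4)d_*/2})$ to $\|e\|$. The cut-offs $\chi_i$ and $\mathbf 1_{C_i}$ act only where $|x-\xi_i|\ge d_*/2$, so their effect is $o(1)$. Replacing $\Omega-\xi_i$ by $D$ also costs $o(1)$, by Lemma \ref{AG}.

Hence $\|e\|=o(1)$, and Lemma \ref{L3} gives the convergence. In particular there is no solution on $\partial\mathcal O$. For $t=1$ the system decouples, and its degree is a product of odd numbers.
\end{proof}

\subsection{Balance of forces}
From now on $t=0$. By \eqref{mu} and Lemma \ref{AG},
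\begin{equation}\label{dec}
w+|\nabla w|\le Ce^{-|x-\xi_i|/4}\quad\text{in }C_i\setminus B_1(\xi_i).
\end{equation}
Define the tensions by $\cT_0=\cT_{j+1}=0$ and
\[
\cT_i=\int_{\Omega\cap\Pi_i}\Big(\frac12|\nabla_yw|^2-\frac12(\partial_1w)^2-F_\nu(w)\Big),\qquad1\le i\le j.
\]
Integrate \eqref{trans}, in the direction $e_1$, over $\Omega\cap C_i$. By \eqref{lag},
\[
c_i\int Z\,\partial_1w_i=\cT_{i+1}-\cT_i-\frac12\int_{\partial\Omega\cap C_i}|\nabla w|^2\,\n_1,
\qquad\n_1=-\frac{H(y)-x_1/\Lambda}{\Lambda^2|\nabla P_\Lambda|}.
\]
Where $|x-\xi_i|\le\Lambda$ we have $\Lambda^2|\n_1|\le C$. The rest of the boundary contributes $O(e^{-c\Lambda})$, by \eqref{dec}. By Lemma \ref{L5} and boundary estimates, $\nabla w(\cdot+\xi_i)\to\nabla W_i$ locally up to the boundary. Dominated convergence shows that the boundary term, including its sign, equals
\[
\Lambda^{-2}\big(\Phi(W_i)-s\Psi(W_i)+o(1)\big).
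\]
Summing over the cells, we obtain
\begin{equation}\label{E}
E_i:=-\sum_{l=0}^ic_l\int w_l\,\partial_1Z=\cT_{i+1}+\Lambda^{-2}\big(\Theta_i(s)+o(1)\big),\qquad0\le i\le j.
\end{equation}

\begin{Lem}\label{L6}
For every sufficiently large $d_*$ there is $c(d_*)>0$ with the following property. If $d_i=d_*$, $\Lambda$ is large and $\nu$ is close to $\nu_*$, then $\cT_i\ge c(d_*)$.
\end{Lem}

\begin{proof}
Fix $d_*$, and take any sequence of solutions with $d_i=d_*$, $\Lambda\to\infty$ and $\nu\to\nu_*$. Translate $\Pi_i$ to $\{x_1=0\}$. A subsequence converges, in $C^1$ near this plane, to $w=\G_D\mu$, where $\mu\ge0$ is a finite measure. It suffices to bound the tension of this limit from below. The constants that follow do not depend on $d_*$.

Let $\Xi$ be the set of finite limits of the translated points $\xi_l$. Its points nearest to the plane are $\pm\frac12d_*e_1$. By \eqref{mu}, the unit balls around these two points carry $\mu$-mass at least $c$. Outside the unit balls around $\Xi$, we have $\mu=f_*(w)\le Cw^r$ and $w\le Ce^{-\operatorname{dist}(x,\Xi)/4}$.

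Let $(\kappa_l^2,\varphi_l)$ be the Dirichlet eigenpairs of $\omega$, so that
\[
G_D(x,\tilde x)=\sum_l\frac{e^{-\kappa_l|x_1-\tilde x_1|}}{2\kappa_l}\varphi_l(y)\varphi_l(\tilde y).
\]
Each use of $w=\G_D\mu$ multiplies the known decay rate by $r$, as long as the new rate is less than $\kappa_1$. Hence, outside those balls, $w\le Ce^{-\gamma\operatorname{dist}(x,\Xi)}$ for every $\gamma<\kappa_1$. Since $q>2$, we may fix such a $\gamma$ with $q\gamma>2\kappa_1$.

Split $\mu$ into its parts in $\{x_1<0\}$ and $\{x_1>0\}$. Let $\sum a_l\varphi_l$ and $\sum b_l\varphi_l$ be the traces of their potentials on the plane. There $\partial_1w=\sum\kappa_l(b_l-a_l)\varphi_l$, and so
\[
\frac12\int_\omega\big(|\nabla_yw|^2-(\partial_1w)^2\big)=2\sum_l\kappa_l^2a_lb_l
=\frac12\iint_{x_1<0<\tilde x_1}\mathsf p_{\tilde x_1-x_1}(y,\tilde y)\,d\mu(x)\,d\mu(\tilde x).
\]
Here $\mathsf p_t$ is the kernel of $\exp(-t\sqrt{-\Delta_\omega})$. It is positive by subordination, and $\mathsf p_t\ge ce^{-\kappa_1t}$ for $|y|,|\tilde y|\le1$ and large $t$. The limiting tension is therefore at least
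\[
ce^{-\kappa_1d_*}-Ce^{-q\gamma d_*/2},
\]
which is positive for large $d_*$.
\end{proof}

\begin{Prop}\label{P4}
One can fix $d_*$ and then $\Lambda$, both arbitrarily large, with the following property. For every $j\le k$ and every $\nu$ close to $\nu_*$, system \eqref{sys} with $t=0$ has a solution in $\mathcal O\times\mathcal P$ for which all $c_i$ vanish.
\end{Prop}

\begin{proof}
If $d_{i+1}=\sqrt\Lambda$, then $\cT_{i+1}=O(e^{-c\sqrt\Lambda})$ by \eqref{dec}. Choose $d_*$ large, then $\Lambda$ large and $\nu$ close to $\nu_*$. By \eqref{signs}, \eqref{E} and Lemma \ref{L6}, every solution of \eqref{sys} satisfies
\begin{align*}
&E_i>0\ \text{ if }d_{i+1}=d_*,&&E_i<0\ \text{ if }d_{i+1}=\sqrt\Lambda&&(0\le i<j),\\
&E_j>0\ \text{ if }s=s^-,&&E_j<0\ \text{ if }s=s^+.
\end{align*}
The functions $E_i$ are defined and continuous on all of $\overline{\mathcal O}$. Add the equations $E_0=\dots=E_j=0$ to \eqref{sys}, and regard the parameters as unknowns. Deform $E_i$ linearly to $\frac12(d_*+\sqrt\Lambda)-d_{i+1}$ for $i<j$, and $E_j$ to $s_j-s$.

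By the signs above and Lemma \ref{L5}, no zero meets the boundary of $\mathcal O\times\mathcal P$. For fixed $\nu$ the zeros remain bounded. So the degree of the enlarged system equals, up to sign, the odd degree of Lemma \ref{L5}. Hence there is a solution with all $E_i=0$. By \eqref{V}, all $c_i$ vanish.
\end{proof}

By \eqref{lag}, we have obtained a solution $w_{\nu,j}$ of \eqref{W} in the fixed domain $\Omega$. By Lemma \ref{L5},
\[
\int_\Omega w_{\nu,j}^q=\int A^q+j\int B^q+o(1).
\]
So we may assume that these $k$ solutions are distinct.

\subsection{Proof of Theorems \ref{T1} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $w_{\nu,j}(\xi_i)\ge b_0$. On the planes $\Pi_i$ we have $w_{\nu,j}\le Ce^{-d_*/8}<b_0$, by \eqref{dec}. Each of the $j+1$ cells therefore contains a local maximum point. This proves the theorem for one value of $\e$. The scaling $u\mapsto\lambda^{1/2}u(\lambda\,\cdot)$ replaces $\e$ by $\lambda^{3-q/2}\e$, and gives all other values.
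\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We are in Case I. The solutions exist for all small $\nu=\e^{-4/(q-2)}$, that is, for all large $\e$. By Lemma \ref{L5}, we may arrange that
\[
\Big|\int_{B_{1/4}(\xi_i)}\nu w_{\nu,j}^5-m(W_i)\Big|<\frac12\min\Big\{m(B),\frac{\pi b_0}8\Big\}.
\]
Let $\nu_n\to0$, and put $w_n=w_{\nu_n,j}$. We may assume that the points $\xi_i$ converge. The functions $w_n$ are uniformly bounded outside the balls $B_{1/16}(\xi_i)$. By Lemma \ref{L2}, there is no blow-up near $\xi_0$, and there is exactly one blow-up point $a_i$ near each $\xi_i$ with $i\ge1$. The same lemma gives assertion (2).

It remains to prove (1) for $u_n=\nu_n^{1/4}w_n$. Lemma \ref{L1}, applied at a maximum point, and the bound on $\int\nu_nw_n^5$ give
\begin{equation}\label{scale}
\max u_n\le C\nu_n^{-1/4},\qquad\int_\Omega u_n^5\le C\nu_n^{1/4}.
\end{equation}
Hence $\int u_n^6\le C$. Moreover $\e_nu_n^{q-1}=\nu_n^{1/4}w_n^r\to0$ in $L^{6/5}$. So $u_n$ is a bounded Palais--Smale sequence for $-\Delta u=u^5$, with weak limit $0$.

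By Struwe's theorem \cite{St}, $u_n$ is a finite sum of asymptotically orthogonal bubbles $U_{x_{l,n},\lambda_{l,n}}$, up to $o(1)$ in $H^1$. The centres tend to the points $a_i$, and each $a_i$ carries at least one bubble. The two bounds in \eqref{scale} give $\lambda_{l,n}\sim\nu_n^{-1/2}=\e_n^{2/(q-2)}$ for every $l$.

Suppose that two centres $x_{1,n}$ and $x_{2,n}$ have the same limit. Then $R_n=|x_{1,n}-x_{2,n}|\to0$, and $\nu_nR_n^{-2}\to0$ by orthogonality. The function $\tilde w_n=R_nw_n(x_{1,n}+R_n\cdot)$ solves
\[
-\Delta\tilde w_n=R_n^{3-r}\tilde w_n^r+\nu_nR_n^{-2}\tilde w_n^5.
\]
Its source has bounded mass, so $\tilde w_n$ is bounded in $L^s_{loc}$ for $s<3$. Let $z_1,z_2,\dots$ be the distinct finite limits of the rescaled centres; there are at least two. Away from them, $\nu_nR_n^{-2}\tilde w_n^4\to0$ in $L^{3/2}_{loc}$, by the bubble decomposition. By the Brezis--Kato argument, $\tilde w_n$ is locally bounded there, and so its source tends to $0$ there.

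Green's formula now gives
\[
\tilde w_n\to\sum_l\frac{\tilde m_l}{4\pi|x-z_l|}\quad\text{in }C^1_{loc}(\R^3\setminus\{z_l\}).
\]
All $\tilde m_l$ are positive, because $\lambda_{l,n}\sim\nu_n^{-1/2}$. Apply \eqref{Poh} around $z_1$. Its right side is a multiple of $R_n^{3-r}\int\tilde w_n^q$, which tends to $0$. As in Lemma \ref{L2}, the regular part of the limit must vanish at $z_1$. But it is positive. Hence each $a_i$ carries exactly one bubble, and (1) follows.
\end{proof}

\appendix
\section{Preliminaries}

\subsection{Two known theorems}

\begin{Thm}[special case of {\cite[Theorem 1.1]{LZ}}]\label{ALZ}
Let $1<r<p=2^*-1$ and $\theta\in[0,1]$. If $-\Delta v=(1-\theta)v^r+\theta v^p$ has a positive classical solution in $\R^N$, then $\theta=1$ and $v$ is an Aubin--Talenti bubble.
\end{Thm}

Write the Green function as the fundamental solution minus its regular part. The Robin function $\mathcal R$ is the value of the regular part on the diagonal.

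\begin{Thm}[\cite{GT}]\label{AGT}
Let $\Omega\subset\R^N$ be smooth, bounded and convex. Let $l\ge2$ and $\beta_1,\dots,\beta_l>0$. There are no distinct points $a_1,\dots,a_l\in\Omega$ such that
\[
\tfrac12\beta_i\nabla\mathcal R(a_i)=\sum_{j\ne i}\beta_j\nabla_xG(a_i,a_j)\qquad\text{for all }i.
\]
\end{Thm}

\subsection{Poho\v zaev identities}
Let $f(t)=\alpha t^r+\nu t^p$ and $F=\int_0^tf$. If $-\Delta w=f(w)$ in $E\subset\R^N$, then, with $z=x-a$,
\begin{equation}\label{Poh}
\int_{\partial E}\Big[\Big(z\cdot\nabla w+\frac{N-2}2w\Big)\partial_\n w+\Big(F(w)-\frac{|\nabla w|^2}2\Big)z\cdot\n\Big]
=\alpha\Big(\frac Nq-\frac{N-2}2\Big)\int_Ew^q .
\end{equation}
For every positive function $w\in C^2$,
\begin{equation}\label{trans}
\operatorname{div}\Big[\Big(\frac{|\nabla w|^2}2-F(w)\Big)e_i-\partial_iw\,\nabla w\Big]=\big(-\Delta w-f(w)\big)\partial_iw.
\end{equation}

\subsection{Green operators, moving planes and degree}
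The following facts are standard. The first follows from comparison with the slab $\{|x_3|<2\}$, whose Green function decays at the rate $\pi/4$, and from barriers at supporting planes.

\begin{Lem}\label{AG}
For admissible $D$, we have $0\le G_D(x,\tilde x)\le C|x-\tilde x|^{-1}e^{-|x-\tilde x|/2}$. On a ball where $g$ is bounded, $|\nabla\G_Dg|$ is controlled in the concentric half ball by the suprema of $|g|$ and $|\G_Dg|$. The constants do not depend on $D$. If admissible domains $D_n$ converge locally to $D$, then $G_{D_n}-G_D\to0$ locally uniformly off the diagonal, and also in $B_1\times B_1$.
\end{Lem}

\begin{Lem}\label{AMP}
\begin{enumerate}
\item (\cite{FLN}; see also \cite{Han}.) For a smooth bounded domain $\Omega$, there are $\delta,C>0$, independent of $\nu\ge0$, such that positive Dirichlet solutions of \eqref{W} satisfy $w\le C\int_\Omega w\varphi_1$ within distance $\delta$ of $\partial\Omega$.
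\item (Moving planes, \cite{GNN,BeN}.) Let $W$ be a positive Dirichlet solution of $-\Delta W=f_\nu(W)$ in a cylinder, tending to $0$ at infinity. Then $W$ is symmetric and strictly decreasing about a plane $x_1=b$. In $\Sigma$ the same holds in every horizontal direction, and about $x_3=0$. These statements persist if $W$ has a single positive pole, which then lies on the planes of symmetry. They also persist for even solutions in $\Sigma$ with the additional source $t\chi$.
\end{enumerate}
\end{Lem}

In (2), the procedure starts at infinity because $f_\nu'(0)=0$. If there is a pole, the planes are moved up to it from both sides.

\begin{Lem}[see \cite{KZ}]\label{Adeg}
Let a compact perturbation of the identity commute with a bounded linear involution, and have no zero on the boundary of an invariant bounded open set. Then its degree is congruent modulo $2$ to the degree of its restriction to the fixed subspace.
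\end{Lem}

\begin{thebibliography}{99}
\bibitem{Ac} N. Ackermann, A nonlinear superposition principle and multibump solutions of periodic Schr\"odinger equations, J. Funct. Anal. 234 (2006).
\bibitem{AP} F. V. Atkinson, L. A. Peletier, Emden--Fowler equations involving critical exponents, Nonlinear Anal. 10 (1986).
\bibitem{BeN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991).
\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983).
\bibitem{BP} H. Brezis, L. A. Peletier, Asymptotics for elliptic equations involving critical growth, in: Partial Differential Equations and the Calculus of Variations, Birkh\"auser, 1989.
\bibitem{CLP} D. Cao, P. Luo, S. Peng, The number of positive solutions to the Brezis--Nirenberg problem, Trans. Amer. Math. Soc. 374 (2021).
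\bibitem{Da} E. N. Dancer, The effect of domain shape on the number of positive solutions of certain nonlinear equations, J. Differential Equations 74 (1988).
\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982).
\bibitem{GM} J. Gao, S. Ma, Asymptotic behavior of multi-peak solutions to the Brezis--Nirenberg problem. The sub-critical perturbation case, arXiv preprint, February 2025.
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979).
\bibitem{GT} M. Grossi, F. Takahashi, Nonexistence of multi-bubble solutions to some elliptic equations on convex domains, J. Funct. Anal. 259 (2010).
\bibitem{Han} Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991).
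\bibitem{KW} X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schr\"odinger equations, Adv. Differential Equations 5 (2000).
\bibitem{KL} T. K\"onig, P. Laurain, Multibubble blow-up analysis for the Brezis--Nirenberg problem in three dimensions, arXiv:2208.12337.
\bibitem{KZ} M. A. Krasnosel'ski\u\i, P. P. Zabre\u\i ko, Geometrical Methods of Nonlinear Analysis, Springer, 1984.
\bibitem{LZ} Y. Y. Li, L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003).
\bibitem{MP} M. Musso, A. Pistoia, Multispike solutions for a nonlinear elliptic problem involving the critical Sobolev exponent, Indiana Univ. Math. J. 51 (2002).
\bibitem{MS} M. Musso, D. Salazar, Multispike solutions for the Brezis--Nirenberg problem in dimension three, J. Differential Equations 264 (2018).
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007).
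\bibitem{Rey} O. Rey, The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent, J. Funct. Anal. 89 (1990).
\bibitem{ST} J.-C. Saut, R. Temam, Generic properties of nonlinear boundary value problems, Comm. Partial Differential Equations 4 (1979).
\bibitem{St} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, Math. Z. 187 (1984).
\bibitem{WWWY} K. Wang, J. Wei, K. Wu, W. Yang, On the number of blow-up points of extremal solutions in convex domains, arXiv:2612.26789.
\end{thebibliography}

\end{document}
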